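# Tangents, secants and the Barth–Lefschetz theorem for singular subvarieties of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debarre proved that, in a complex abelian variety, the tangent and secant varieties of $V$ along a complete subvariety $S$ have matching dimensions, provided there is no ramification along $S$ in a weak sense. We extend this to all orders and to semiabelian varieties. We also remove the completeness and ramification hypotheses when $S$ passes through a very general point, and reduce them to quasi-finiteness at one point when $S$ is geometrically nondegenerate. We then prove a Barth–Lefschetz theorem for singular subvarieties. In particular, a geometrically nondegenerate local complete intersection $V$ in an abelian variety $X$ satisfies $\pi_q(X,V)=0$ for $q\le 2\dim V-\dim X+1$. This range is sharp.

## 1. Introduction

We work over $\mathbb C$. Let $G$ be a semiabelian variety with Lie algebra $\mathfrak g$. The letter $K$ always denotes a connected algebraic subgroup, and $\pi_K:G\to G/K$ is the projection. Tangent spaces are translated to the origin. An irreducible subvariety $V\subset G$ is **$k$-nondegenerate** if
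$$\dim\pi_K(V)\ \ge\ \min(\dim V-k,\ \dim G/K)\qquad\text{for all }K.$$
This is called "$k$-geometrically non-degenerate" in [D2]. Every irreducible subvariety of a simple abelian variety is $0$-nondegenerate.

### 1.1. Previous results

Let $X$ be an abelian variety of dimension $n$.

**Tangents and secants.** A morphism $f:V\to X$ is *weakly unramified* along $S\subset V$ if the diagonal $\Delta_S$ is a connected component of $V\times_XS$. Let $T(V,S)\subset\mathbb PT_0X$ be the set of limiting directions of $f(v)-f(s)$ as $v\in V$ and $s\in S$ tend to a common point of $S$. The main theorem of Debarre's paper [D2, Thm. 2.1] says that
$$\dim T(V,S)+1=\dim\big(f(V)-f(S)\big)$$
if $V$ is irreducible and projective, $S$ is irreducible and complete, and $f$ is weakly unramified along $S$. I know of no later strengthening. Debarre and Moonen [DM] have computed the dimension of the right side in all characteristics under nondegeneracy assumptions.

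**Topology.** Let $V\subset X$ be irreducible of dimension $d$.

- If $V$ is smooth with $k$-ample normal bundle, then $\pi_q(X,V)=0$ for $q\le 2d-n-k+1$ (Sommese [So]). Debarre refined this for complex cohomology when the normal bundle splits [D2, Thm. 4.5].
- Such a $V$ is $k$-nondegenerate, but the converse fails. The normal bundle of a smooth $k$-nondegenerate $V$ is $(n-d-1+k)$-ample [D2, §1 and Cor. 2.3]. With Sommese's theorem, this gives the range $q\le 3d-2n-k+2$.
- If $V$ is normal and $k$-nondegenerate and $2d>n+k$, then $\pi_1^{\rm alg}(V)\simeq\pi_1^{\rm alg}(X)$ ([D1], [D2, Thm. 4.1]).

In projective space, Barth–Lefschetz theorems in higher degrees are known for singular subvarieties [FL, L]. I know of no such theorem for general local complete intersections in abelian varieties, even simple ones.

### 1.2. The tangent–secant theorem

Let $V$ be an irreducible quasi-projective variety, $f:V\to G$ any morphism, $S\subset V$ an irreducible locally closed subvariety, and $r\ge1$. Define three varieties.

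- The **secant variety** $D_r(V,S)\subset G^r$ is the Zariski closure of the set of points $(f(v_i)-f(v_0))_{1\le i\le r}$, with $v_0\in S$ and $v_1,\dots,v_r\in V$.
- Let such points $v_0,\dots,v_r$ tend to a common point of $S$, and let $t\in\mathbb C^*$ tend to $0$. Let $u\in\mathfrak g[z]$ be the polynomial of degree $\le r$ with $u(it)=\log(f(v_i)-f(v_0))$ for $i=0,\dots,r$. The **tangent variety** $T_r(V,S)\subset z\mathfrak g\oplus\dots\oplus z^r\mathfrak g=\mathfrak g^r$ is the Zariski closure of the set of all limits of such $u$.
- The **jet variety** $J_r(V,S)\subset\mathfrak g^r$ is the Zariski closure of the set of $r$-jets of $\log(f\varphi(z)-f\varphi(0))$, for holomorphic arcs $\varphi$ in $V_{\rm reg}$ with $\varphi(0)\in S$.

Taking $v_i=\varphi(it)$ shows that $J_r\subset T_r$. For $r=1$, the variety $T_1$ is the affine cone over Debarre's $T(V,S)$, and $D_1$ is the closure of $f(V)-f(S)$. Put
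$$\delta_r=\min_K\big\{\,r\dim K+r\dim\pi_Kf(V)+\dim\pi_Kf(S)\,\big\}.$$
Let $V^*$ be the set of smooth points of $V$ at which $d(\pi_Kf)$ has its generic rank for every $K$. Its complement is a countable union of proper closed subsets.

**Theorem A.** *One always has $\dim T_r(V,S)\le\dim D_r(V,S)=\delta_r$. The equality*
$$\dim T_r(V,S)=\dim D_r(V,S)$$
*holds for all $r\ge1$ in each of the following cases.*

1. *$S$ is complete and $f$ is weakly unramified along $S$.*
2. *$S$ meets $V^*$; for example, $S$ is dense in $V$. In this case $\dim J_r(V,S)=\delta_r$ as well.*
3. *$\overline{f(S)}$ is $0$-nondegenerate and $f:V\to G$ is quasi-finite at some point of $S$.*

Debarre's theorem is case 1 with $r=1$, $G$ abelian and $V$ projective. Cases 2 and 3 go further already for $r=1$. By case 2, for *every* irreducible subvariety $V\subset G$, however singular,
$$\dim\bigcup_{v\in V_{\rm reg}}T_vV=\dim(V-V).$$
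By case 3, in a simple abelian variety the tangent–secant equality holds for *every* finite morphism $f$ and *every* $S$.

### 1.3. The Barth–Lefschetz theorem

Let $\Lambda$ be a field. We say that $V$ has **depth $\ge e$ over $\Lambda$** if the constant sheaf $\Lambda_V$ lies in ${}^pD^{\ge e}$ for the middle perversity. This is the rectified homological depth, and it forces $e\le\dim V$. If $V\subset X$ is locally defined set-theoretically by $n-e$ equations, then it has depth $\ge e$ over every field, by Artin vanishing [BBD, §4.1].

**Theorem B.** *Let $X$ be an abelian variety of dimension $n$. Let $V\subsetneq X$ be an irreducible closed $k$-nondegenerate subvariety of dimension $d$, and put $m=n-d-1+k$.*

1. *Suppose $V$ has depth $\ge e$ over an algebraically closed field $\Lambda$. Then $H^q(X,V;L)=0$ for $q\le e-m$ and every rank one $\Lambda$-local system $L$ on $X$.*
2. *Suppose $V$ has depth $\ge e$ over every field. Then $\pi_q(X,V)=0$ for $q\le e-m$. In particular, if $V$ is a local complete intersection, then*
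$$\pi_q(X,V)=0\qquad\text{for }q\le 2d-n-k+1.$$
3. *If $V$ is normal and $2d>n+k$, then $\pi_1(V)\to\pi_1(X)$ is an isomorphism.*

Part 2 contains the theorem of Sommese quoted above, and needs neither smoothness nor a hypothesis on the normal bundle. For smooth $k$-nondegenerate varieties it improves the previous range by $\operatorname{codim}V-1$. The new range is sharp for every codimension and every $k$ (§6). Part 3 replaces the algebraic fundamental group by the topological one.

### 1.4. Standard facts and sources of ideas

We use three standard facts.

**(F1)** $G$ has countably many connected algebraic subgroups. Hence, if one of them is attached to each point of an irreducible variety, some subgroup occurs on a Zariski dense set.

**(F2)** For irreducible $W\subset G$, the group $\langle W\rangle$ generated by $W-W$ is a connected algebraic subgroup. Its Lie algebra is spanned by the spaces $T_wW$, $w\in W_{\rm reg}$.

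**(F3)** Let $H$ be a connected algebraic subgroup of a commutative algebraic group, and $N$ an irreducible closed subvariety. If $\operatorname{Lie}H\subset T_xN$ for a Zariski dense set of smooth points $x$, then $N+H=N$.

Their use to study sums of subvarieties goes back to Prasad and Debarre (see [D1] and [DM, §2]). Translated jets are classical in Bloch–Ochiai theory. Comparing a subvariety with its translates is Barth's idea. Section 3 builds on the convolution theory of Krämer and Weissauer [KW], which is also the main tool of [DM].

## 2. Proof of Theorem A

In this section $n=\dim G$ and $d=\dim V$.

### 2.1. A dimension formula

Let $A$ be a commutative $\mathbb C$-algebra of dimension $r+1$. Then $G(A)$ is a connected commutative algebraic group containing $G$, with Lie algebra $\mathfrak g\otimes A$. For every $K$, the map $\pi_K:G(A)\to(G/K)(A)$ is surjective with kernel $K(A)$.

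Call an irreducible closed subvariety $M\subset G(A)$ **$A$-linear** if its tangent spaces at smooth points are $A$-submodules of $\mathfrak g\otimes A$. It suffices to check this at general points. By generic smoothness, $\overline{\pi_K(M)}$ is then $A$-linear too. Put
$$N=\overline{M+G},\qquad \rho(M)=\dim N-n.$$
Thus $\rho(M)$ is the dimension of the image of $M$ in $G(A)/G$.

**Lemma 2.1.** *Let $M$ be $A$-linear.*

(a) *If $\rho(M)<\dim M$, there is $K\ne0$ such that $N+K(A)=N$ and $\dim_x(M\cap(x+K))>0$ for a Zariski dense set of $x\in M$.*

(b) $\rho(M)=\min_K\{r\dim K+\dim\pi_K(M)\}$.

*Proof.* (a) Let $M^\circ=M_{\rm reg}\cap N_{\rm reg}$. It is nonempty because the singular locus of $N$ is $G$-invariant. Let $x\in M^\circ$. Since $\rho(M)<\dim M$, there is an irreducible locally closed curve $C\subset G$ through $0$ with $x+C\subset M^\circ$. For $g\in C_{\rm reg}$, $A$-linearity gives
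$$T_gC\otimes A\subset T_{x+g}M\subset T_{x+g}N=T_xN.$$
By (F2), the nonzero group $K_x=\langle C\rangle$ satisfies $\operatorname{Lie}K_x\otimes A\subset T_xN$.

By (F1), $K_x$ equals a fixed $K$ for a dense set of $x\in M$. The $G$-translates of these points are dense in $N$. So (F3) gives $N+K(A)=N$. For these $x$, the set $M\cap(x+K)$ contains the curve $x+C$.

(b) For every $K$ we have $\dim N\le(r+1)\dim K+\dim\pi_K(N)$. Equivalently,
$$\rho(M)\le r\dim K+\rho\big(\overline{\pi_K(M)}\big).\tag{1}$$
This proves the inequality $\le$ in (b). If $\rho(M)=\dim M$, then $K=0$ gives equality. Otherwise (1) is an equality for the group $K$ of (a), and we conclude by induction on $\dim G$. ∎

Take $A=\mathbb C^{r+1}$. The variety
$$W=\overline{f(S)}\times\overline{f(V)}^{\,r}\subset G^{r+1}$$
is $A$-linear, and $\rho(W)=\dim D_r$. Hence $\dim D_r=\delta_r$.

### 2.2. Degenerating secants to tangents

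For $t\in\mathbb C$, put $A_t=\mathbb C[z]/\big(\prod_{i=0}^r(z-it)\big)$. By Weil restriction, the groups $G(A_t)$ form a smooth separated group scheme $\mathcal G$ over the $t$-line. Evaluation at $z=0$ splits it as $\mathcal G=G\times\mathcal G'$. For $t\neq0$, evaluation at $t,2t,\dots,rt$ identifies $\mathcal G'_t$ with $G^r$. The exponential map
$$\mathbb C\times\mathfrak g^r\to\mathcal G',\qquad (t,u)\mapsto\exp u\in G(A_t),\tag{2}$$
is a local biholomorphism, and it identifies $\mathfrak g^r$ algebraically with $\mathcal G'_0$.

Let $\mathcal M\subset S\times V^r\times\mathcal G'$ be the closure of the graph of
$$S\times V^r\times\mathbb C^*\to\mathcal G',\qquad(v_0,\dots,v_r,t)\mapsto(f(v_i)-f(v_0))_i\in\mathcal G'_t.$$
It is irreducible. Its fibre $\mathcal M_0$ over $t=0$ has pure dimension $\mu=\dim S+rd$ and lies over the locus $f(v_0)=\dots=f(v_r)$.

Let $E\subset\mathcal M_0$ be the part lying over $v_0=\dots=v_r$. It is a closed subset of $S\times\mathfrak g^r$ containing $S\times\{0\}$. By (2), $T_r$ is the closure of the image of $E$ in $\mathfrak g^r$. If $f$ is weakly unramified along $S$, then $E$ is open and closed in $\mathcal M_0$.

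Let $\mathcal D\subset\mathcal G'$ be the closure of $D_r\times\mathbb C^*$. Then $T_r\subset\mathcal D_0$, so $\dim T_r\le\dim D_r$. It remains to prove the reverse inequality in the three cases.

### 2.3. Case 1

Embed $\mathcal M$ as a dense open subset of a variety $\overline{\mathcal M}$ that is proper over $\mathcal D$. The set $E$ is open in $\overline{\mathcal M}_0$. It is also closed there, because $S$ is complete and so $E$ is proper over $\mathcal D$.

Let $\overline{\mathcal M}\to\mathcal D'\to\mathcal D$ be the Stein factorization. The first map has connected fibres, so $E$ is a union of fibres. Its image is therefore a nonempty open and closed subset of $\mathcal D'_0$. Now $\mathcal D'_0$ has pure dimension $\dim D_r$ and is finite over $\mathcal D_0$. Hence $\dim T_r=\dim D_r$.

### 2.4. Case 2

The jets $\varphi\in V_{\rm reg}(A_0)$ with $\varphi(0)\in S_{\rm reg}$ form a smooth irreducible variety. Its tangent space at $\varphi$ is the $A_0$-module of sections $w$ of $\varphi^*TV$ with $w(0)\in TS$. The map $df$ is $A_0$-linear on this module. So the closure $M\subset G(A_0)$ of the set of jets $f\varphi$ is $A_0$-linear, and $\rho(M)=\dim J_r$.

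Fix $K$. Since $S$ meets $V^*$, the map $\pi_Kf$ has its generic rank at a general point of $S$. Near such a point it is a submersion onto a manifold of dimension $\dim\pi_Kf(V)$, hence surjective on $r$-jets. Therefore
$$\dim\pi_K(M)\ge\dim\pi_Kf(S)+r\dim\pi_Kf(V).$$
Lemma 2.1(b) gives $\dim J_r\ge\delta_r$. Since $J_r\subset T_r$, this proves case 2.

### 2.5. Case 3

The quasi-finiteness hypothesis implies that $f$ and $f|_S$ are generically finite, and that $\Delta_S$ is an irreducible component of $V\times_GS$. Shrinking $S$ does not change $\delta_r$ and cannot enlarge $T_r$. We may therefore assume that $f$ is weakly unramified along $S$.

Let $E_1$ be an irreducible component of $E$ containing $S\times\{0\}$. It is a component of $\mathcal M_0$. Define $\psi:\mathcal M\to\mathcal G$ by $\psi(v_0,\dots,v_r,g')=f(v_0)+g'$, and put $M=\overline{\psi(E_1)}\subset G(A_0)$. Then $\dim M=\mu=\dim W$, the variety $M$ dominates $\overline{f(S)}$, and $\rho(M)\le\dim T_r$.

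*We claim that $M$ is $A_0$-linear.* On the normalization of $\mathcal M$, near a general point of a divisor above $E_1$, choose analytic coordinates $(\tau,y_1,\dots,y_\mu)$ with $t=\tau^b$. The vectors $\partial\psi/\partial y_j\in\mathfrak g\otimes A_t$ vary holomorphically. At $\tau=0$ they form a basis of the tangent space of $M$. At nearby general points they are independent and tangent to $W\subset G^{r+1}=G(A_t)$. They then span the tangent space of $W$, which is stable under multiplication by $z$. Stability under $z$ passes to the limit, which proves the claim.

If $\rho(M)=\mu$, we are done, since $\mu\ge\delta_r$ (take $K=0$). Otherwise let $K$ be as in Lemma 2.1(a). Evaluating at $z=0$, we see that $\overline{f(S)}\to G/K$ has positive-dimensional fibres at a dense set of points. By $0$-nondegeneracy this map is dominant. So for general $x\in M$, the $A_0$-submodule
$$T_xM+\operatorname{Lie}K\otimes A_0\ \subset\ T_xN$$
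surjects onto $\mathfrak g$ modulo $z$. By Nakayama's lemma it equals $\mathfrak g\otimes A_0$. Thus $N=G(A_0)$, and $\rho(M)=rn\ge\delta_r$ (take $K=G$). This proves Theorem A. ∎

For $V\subset X$ and $m$ as in Theorem B, the formula $\dim D_1=\delta_1$ recovers the following fact [D2, Prop. 1.4]:
$$V-Z=X\quad\text{for every irreducible closed }Z\subset X\text{ with }\dim Z>m.\tag{3}$$
In particular, such a $Z$ meets every translate of $V$.

## 3. An estimate for convolutions

Let $X$ be an abelian variety and $\Lambda$ an algebraically closed field of any characteristic. All complexes are bounded, algebraically constructible complexes of $\Lambda$-sheaves. The letters $L,L'$ denote rank one local systems. We use the following known results.

**(P1)** [BBD, §2.2 and 4.2.4] If the fibres of a morphism $g$ have dimension $\le b$, then $Rg_*({}^pD^{\ge t})\subset{}^pD^{\ge t-b}$. If $i:Z\hookrightarrow X$ is a closed algebraic subset and $F\in{}^pD^{\ge t}$, then $i^!F$ lies in ordinary degrees $\ge t-\dim Z$.

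**(P2)** [BSS, Thm. 1.1] If $P$ is perverse, then $H^i(X,P\otimes L)=0$ for $i\ne0$ and general $L$. Consequently, for any complex $F$ and general $L$,
$$\dim H^i(X,F\otimes L)=\chi(X,{}^pH^iF).$$

**(P3)** [FK] The singular support $SS(P)$ of a perverse sheaf is a finite union of conormal varieties $T^*_{Z_i}X$. Let $\gamma:T^*X\to T_0^*X$ be the projection. Then
$$\chi(X,P)=\sum_i n_i\deg\big(\gamma|_{T^*_{Z_i}X}\big),\qquad n_i>0.$$
This holds over any field. The index formula involves only the constructible function $x\mapsto\chi(P_x)$, and $n_i$ is the dimension of the vanishing cycles at a general covector of $T^*_{Z_i}X$ (see [Schü]).

**(P4)** [KS, §§8.6, 10.3] The perverse vanishing cycle functor $\phi_h$ of a holomorphic function $h$ is t-exact and commutes with proper direct images. It is given by $R\Gamma_{\{\operatorname{Re}h\ge0\}}(\cdot)|_{h=0}$, so $\phi_hF$ vanishes near $x$ if $(x,dh_x)\notin SS(F)$.

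**(P5)** [KS, Prop. 6.6.1] Let $Z$ be a submanifold and $p\in T_Z^*X$. If $SS(F)\subset T^*_ZX$ near $p$, then $F$ is isomorphic to a constant complex on $Z$, modulo complexes whose singular support misses $p$.

The first lemma is due to Weissauer.

**Lemma 3.1.** *If an irreducible closed $Z\subset X$ has finite stabilizer, then $\gamma:T^*_ZX\to T_0^*X$ is dominant and generically finite.*

*Proof.* Source and target have the same dimension. If the lemma fails, each point $(z,\xi)$ of the conormal bundle of $Z_{\rm reg}$ lies on an irreducible curve $C\times\{\xi\}$ in that bundle. By (F2), $\xi$ kills $\operatorname{Lie}\langle C\rangle$. By (F1), there is a single $K\ne0$ whose Lie algebra is killed by a dense set of conormal vectors, hence by all of them. By (F3), $Z+K=Z$, a contradiction. ∎

For $\Lambda=\mathbb C$, the next lemma follows from results of Weissauer [W] and Schnell [Sch]. For simple $X$, see also [SY]. We need it for all $X$ and all $\Lambda$.

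**Lemma 3.2.** *Let $P\ne0$ be perverse with $\chi(X,P)=0$. There are $K\ne0$ and $L$ such that ${}^pH^{-\dim K}\big(R\pi_{K*}(P\otimes L)\big)\neq0$.*

*Proof.* We first make an observation. If $\mathcal L$ is a nonzero local system on a coset of some $K$, then $H^0(\mathcal L\otimes L)\ne0$ for some $L$ on $X$. Indeed, $\pi_1(K)$ is abelian, so $\mathcal L$ has a rank one subsystem. Its character extends to $\pi_1(X)$, of which $\pi_1(K)$ is a direct summand.

Write $SS(P)=\bigcup T^*_{Z_i}X$, and let $K_i$ be the connected stabilizer of $Z_i$. By (P3) and Lemma 3.1, all $K_i$ are nonzero. Number them so that $K=K_1$ is minimal for inclusion. If $K=X$, then $P$ is a shifted local system and the observation concludes the proof.

Otherwise put $Y=X/K$ and $\pi=\pi_K$. Choose a general $\xi\in T_0^*Y\subset T_0^*X$. By minimality, $\xi$ does not kill $\operatorname{Lie}K_i$ when $K_i\ne K$. So the corresponding conormal varieties miss $X\times\{\xi\}$. Applying Lemma 3.1 to the varieties $Z_i/K$ with $K_i=K$, we obtain two facts.

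- The set $\{x:(x,\xi)\in SS(P)\}$ is a finite union of cosets of $K$.
- There is a smooth point $y$ of $Z'=Z_1/K$ such that $(y,\xi)$ lies on $T^*_{Z'}Y$ and on no other $T^*_{Z_i/K}Y$, and $T^*_{Z'}Y\to T_0^*Y$ is étale at $(y,\xi)$.

Let $\ell$ be the function on a small neighbourhood of $y$ with $\ell(y)=0$ and $d\ell=\xi$. The étaleness says that $\ell|_{Z'}$ has a nondegenerate critical point at $y$.

By (P4), the perverse sheaf $\Phi=\phi_{\ell\circ\pi}P$ is supported on $\pi^{-1}(y)$. By (P4) and (P5), near each point of this coset $\Phi$ is isomorphic to the vanishing cycles of a nonzero constant complex on $Z_1=\pi^{-1}(Z')$. By the Morse lemma, these form a nonzero locally constant complex on the coset. Hence $\Phi=\mathcal L[\dim K]$ for a nonzero local system $\mathcal L$.

Choose $L$ with $H^0(\mathcal L\otimes L)\ne0$. By (P4),
$$\phi_\ell\Big({}^pH^{-\dim K}R\pi_*(P\otimes L)\Big)={}^pH^{-\dim K}R\pi_*(\Phi\otimes L).$$
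The right side is the skyscraper sheaf at $y$ with stalk $H^0(\mathcal L\otimes L)\neq0$. ∎

For a complex $F$ on $X$, define
$$a_K(F)=\min\big\{\,i:\ {}^pH^i(R\pi_{K*}(F\otimes L))\ne0\text{ for some }L\,\big\},$$
with $\min\emptyset=+\infty$. Thus $a_0(F)$ is the lowest perverse degree of $F$, and $a_X(F)$ is the lowest degree in which some twist of $F$ has cohomology. By (P1),
$$a_K(F)\ge a_0(F)-\dim K.\tag{4}$$

**Lemma 3.3.** *Let $F\ne0$ and $t=a_0(F)$. There are $K$ and $L$ such that*
$$H^{t-\dim K}(X,F\otimes L\otimes\pi_K^*L')\ne0\quad\text{for general }L'\text{ on }X/K.$$

*Proof.* Choose $K$ of maximal dimension such that, for some $L$,
$$Q={}^pH^{t-\dim K}\big(R\pi_{K*}(F\otimes L)\big)\ne0.$$
The group $K=0$ has this property. By (4), $Q$ is the lowest perverse cohomology sheaf of this direct image.

Suppose $\chi(Q)=0$. Lemma 3.2 on $X/K$ gives $K'\supsetneq K$ and $L'$ with ${}^pH^{-\dim K'/K}R\pi'_*(Q\otimes L')\ne0$, where $\pi':X/K\to X/K'$. By (P1), this sheaf equals
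$${}^pH^{t-\dim K'}R\pi_{K'*}(F\otimes L\otimes\pi_K^*L'),$$
contradicting maximality. So $\chi(Q)\ne0$, and (P2) on $X/K$ proves the lemma. ∎

Lemma 3.3 implies $a_X(F)\le a_0(F)$. Applying this on $X/K$ to each $R\pi_{K*}(F\otimes L)$ gives
$$a_X(F)\le a_K(F)\qquad\text{for all }K.\tag{5}$$

Let $F*F'$ be the direct image of $F\boxtimes F'$ under the addition map. The pullback of $L$ under addition is $L\boxtimes L$, so
$$H^*(X,(F*F')\otimes L)=H^*(X,F\otimes L)\otimes H^*(X,F'\otimes L).\tag{6}$$

**Proposition 3.4.** $a_0(F*F')\ge\min_K\{a_K(F)+a_K(F')+\dim K\}$.

*Proof.* We may assume $F*F'\ne0$. Apply Lemma 3.3 to $F*F'$ to obtain $K$ and $L$, and twist by $L\otimes\pi_K^*L'$ with $L'$ general. The twist of $F*F'$ has nonzero cohomology in degree $a_0(F*F')-\dim K$. By (P2) on $X/K$, the twists of $F$ and $F'$ have no cohomology below degrees $a_K(F)$ and $a_K(F')$ respectively. Now use (6). ∎

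## 4. Proof of Theorem B(1)

Nondegeneracy controls only the general fibres of the maps $V\to X/K$. We first remove the excess fibres, for all $K$ at once.

For irreducible closed $Z\subset V$, put $\operatorname{def}Z=\dim\langle Z\rangle-\dim Z$. Call $Z$ *geodesic-optimal* if $\operatorname{def}Z'>\operatorname{def}Z$ for every irreducible closed $Z'$ with $Z\subsetneq Z'\subset V$. By a theorem of Rémond and Habegger–Pila [HP, Prop. 6.1], the groups $\langle Z\rangle$, for geodesic-optimal $Z\subset V$, form a finite set $\mathcal K$.

**Lemma 4.1.** *There is a dense open $V^\circ\subset V_{\rm reg}$ such that, for every $K$, all fibres of $V^\circ\to X/K$ have dimension at most $\max(k,\ d-n+\dim K)$.*

*Proof.* By $k$-nondegeneracy the bound holds for general fibres. Choose $V^\circ$ so that it holds for all fibres when $K\in\mathcal K$.

Now let $K$ be arbitrary, and let $Z$ be an irreducible component of a fibre of $V\to X/K$ that meets $V^\circ$. Choose an irreducible closed $Z'\subset V$ containing $Z$, maximal subject to $\operatorname{def}Z'\le\operatorname{def}Z$. Then $Z'$ is geodesic-optimal and meets $V^\circ$. By the choice of $V^\circ$, either $\dim Z'\le k$ or $\operatorname{def}Z'\ge n-d$. In the first case $\dim Z\le k$. In the second, $\dim K-\dim Z\ge\operatorname{def}Z\ge n-d$. ∎

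Let $j:X\setminus V\hookrightarrow X$ be the inclusion, so that $H^q(X,j_!j^*L)=H^q(X,V;L)$. Put $a=a_X(j_!\Lambda)$. Suppose, for a contradiction, that $a\le e-m$. Choose $L$ such that $F=j_!j^*L$ has $H^a(X,F)\ne0$.

The triangle $L|_V[-1]\to F\to L$ and the inequality $e<n$ show that $F\in{}^pD^{\ge e+1}$. By (4) and (5),
$$a_K(F)\ge\max(a,\ e+1-\dim K).\tag{7}$$

Let $u:V^\circ\to X$ be the map $v\mapsto-v$, and put $F'=Ru_*\Lambda_{V^\circ}$. Every local system on $V^\circ$ lies in ${}^pD^{\ge d}$. So (P1), applied to $\pi_Ku$, and Lemma 4.1 give
$$a_K(F')\ge\min(d-k,\ n-\dim K).\tag{8}$$

We claim that $a_K(F)+a_K(F')+\dim K\ge n+a$ for every $K$. If $a_K(F')\ge n-\dim K$, this follows from $a_K(F)\ge a$. Otherwise $a_K(F')\ge d-k$ by (8), and by (7) the sum is at least
$$e+1+d-k=n+(e-m)\ge n+a.$$

By Proposition 3.4, the complex $B=F*F'$ lies in ${}^pD^{\ge n+a}$. By (P1), $B$ lies in ordinary degrees $\ge a$, and $H^a_Z(X,B)=0$ for every closed algebraic subset $Z\subsetneq X$. Thus $H^a(X,B)=H^0(X,\mathcal H^aB)$, and no nonzero global section of $\mathcal H^aB$ is supported on such a $Z$. The support of a global section of a constructible sheaf is a closed union of strata, hence algebraic. Therefore **every nonzero global section of $\mathcal H^aB$ has a nonzero germ at every point of $X$.**

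Such a section exists, because by (6)
$$H^a(X,B)\supset H^a(X,F)\otimes H^0(V^\circ,\Lambda)\ne0.$$
On the other hand, proper base change gives
$$B_0=R\Gamma\big(X,F\otimes(-1)^*F'\big)=0,$$
since $(-1)^*F'$ is supported on $V$ and $F|_V=0$. This is a contradiction. Hence $a>e-m$, which is Theorem B(1). ∎

## 5. Proof of Theorem B(2) and (3)

Write $X=\mathbb C^n/\Gamma$, and let $\widetilde V\subset\mathbb C^n$ be the full preimage of $V$. In §§5.1–5.2 we assume $2d>n+k$, that is, $d\ge m+2$.

### 5.1. Connectedness on the universal cover

Let $\nu:N\to V$ be the normalization, $\widehat N$ the universal cover of $N$, and $h:\widehat N\to\mathbb C^n$ a lift of $\nu$. Step 1 below follows the argument of [D1].

**Lemma 5.1.** *Every fibre of the map $\widehat p:\widehat N\times\widehat N\to\mathbb C^n$, $(a,b)\mapsto h(a)-h(b)$, is nonempty and connected. The image $\Gamma'$ of $\pi_1(N)$ in $\Gamma$ has finite index.*

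*Proof.* Let $p:N\times N\to X$ be the map $(a,b)\mapsto\nu(a)-\nu(b)$. It is surjective by (3).

*Step 1. If $R\subset N\times N$ is a prime divisor whose image $D=p(R)$ is a divisor, then $p$ is a submersion at a general point of $R$.*

The divisor $R$ dominates both factors. Otherwise it is the product of $N$ and a divisor of $N$, and (3) gives $p(R)=X$ because $d-1>m$.

Choose a dense open $R^\circ\subset R$ that lies over $V_{\rm reg}\times V_{\rm reg}$ and maps smoothly to $D_{\rm reg}$. If the assertion fails, then for all $(a,b)\in R^\circ$,
$$T_aV+T_bV=T_xD,\qquad x=p(a,b).$$
Take the component through $(a,b)$ of the fibre of $R^\circ\to D$, and let $Z\subset V$ be its first projection. Then $\dim Z=2d-n>k$. All tangent spaces of $Z$ lie in $T_xD$, so $\operatorname{Lie}\langle Z\rangle\subset T_xD$ by (F2).

By (F1), $\langle Z\rangle$ equals a fixed $K$ for a dense set of $(a,b)\in R$. The corresponding points $a$ are dense in $V$. Hence the general fibre of $V\to X/K$ has dimension $>k$, and this map is surjective by $k$-nondegeneracy. But $T_aV+\operatorname{Lie}K\subset T_xD\ne T_0X$ at these points $a$, which contradicts generic smoothness.

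*Step 2.* Let $N\times N\xrightarrow{p'}X'\to X$ be the Stein factorization of $p$. Every prime divisor of the normal variety $X'$ is dominated by a divisor $R$ as in Step 1. So $X'\to X$ is étale in codimension one, hence étale by purity of the branch locus.

By Step 1 again, outside a subset of codimension $\ge2$ in $X'$, every fibre of $N_{\rm reg}^2\to X'$ contains a point at which the map is a submersion. The general fibre $\Phi$ of $p'$ is normal and connected, so $\Phi\cap N_{\rm reg}^2$ is connected.

Nori's lemma [No, Lemma 1.5(C)] applies to any morphism of smooth connected varieties with these two properties. It gives the exact sequence
$$\pi_1(\Phi\cap N^2_{\rm reg})\to\pi_1(N^2_{\rm reg})\to\pi_1(X')\to1.$$
Since $N$ is normal, $\pi_1(N^2_{\rm reg})\to\pi_1(N^2)$ is surjective. Therefore
$$\pi_1(\Phi)\to\pi_1(N^2)\to\pi_1(X')\to1\tag{9}$$
is exact.

The sequence (9) is in fact exact for *every* fibre $\Phi$ of $p'$. Indeed, $\Phi$ is connected and is a deformation retract of an open neighbourhood. By properness, this neighbourhood contains a general fibre.

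It follows that $\pi_1(X')=\Gamma'$, so $\Gamma'$ has finite index. Identify $X'$ with $\mathbb C^n/\Gamma'$ so that $\widehat p$ lifts $p'$. Each fibre of $\widehat p$ is then a principal covering of a fibre of $p'$, with group $\ker(\pi_1(N^2)\to\Gamma')$. It is connected by (9). ∎

### 5.2. The fundamental group

**Proposition 5.2.** *Suppose that $2d>n+k$, and that no connected open subset of $\widetilde V$ is disconnected by removing a closed analytic subset of dimension $\le m$. Then $\widetilde V$ is connected and simply connected. Equivalently, $\pi_1(V)\simeq\pi_1(X)$.*

*Proof.* The map $h$ descends to $N\to X'=\mathbb C^n/\Gamma'$. Its image $V'$ is $k$-nondegenerate, because it maps onto $V$ under the isogeny $X'\to X$. The set $C_0=h(\widehat N)$ is the full preimage of $V'$ in $\mathbb C^n$.

The space $\widetilde V$ is the union of the finitely many distinct $\Gamma$-translates $C_0,\dots,C_s$ of $C_0$. Each $C_i\cap C_j$ is a continuous image of a fibre of $\widehat p$, so it is nonempty and connected. In particular $\widetilde V$ is connected. Let $U\to\widetilde V$ be its universal cover. It suffices to construct a section of this cover.

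Let $\sigma:\widehat N\to U$ be any lift of $h$. The condition $\sigma(a)=\sigma(b)$ is open and closed on the connected set $\widehat p^{-1}(0)$, and it holds on the diagonal. So $\sigma$ descends to a section over $C_0$. This section is continuous because $h:\widehat N\to C_0$ is a quotient map, being a covering followed by a proper surjection. The same argument applies to each $C_i$. Thus $U$ is trivial over each $C_i$.

Fix a section $\sigma_0$ over $C_0$. Let $\sigma_i$ be the section over $C_i$ that agrees with $\sigma_0$ on the connected set $C_0\cap C_i$. If $\dim(C_i\cap C_j)>m$, then $C_i\cap C_j$ meets $C_0$, by (3) applied to $V'\subset X'$. So $\sigma_i$ and $\sigma_j$ agree at one point of $C_i\cap C_j$, hence on all of it.

The $\sigma_i$ therefore glue to a section outside a closed analytic subset $T$ of dimension $\le m<d$. Let $O\subset\widetilde V$ be a connected, evenly covered open set. Then $O\setminus T$ is connected and dense in $O$. So the section lies in a single sheet over $O\setminus T$ and extends uniquely over $O$. This gives a global section. ∎

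A connected normal analytic space is not disconnected by removing a nowhere dense analytic subset. So Proposition 5.2 proves **Theorem B(3)**.

### 5.3. Higher homotopy groups

Assume that $V$ has depth $\ge e$ over every field. We first show that
$$H_q(\mathbb C^n,\widetilde V;\mathbb Z)=0\qquad\text{for }q\le e-m.\tag{10}$$
A triangulation of $(X,V)$ gives a finite free complex $C_\bullet$ over the noetherian ring $\mathbb Z[\Gamma]$ that computes these groups. Let $H_q$ be its lowest nonzero homology module. It is finitely generated, so $H_q/\mathfrak mH_q\ne0$ for some maximal ideal $\mathfrak m$. Let $\Lambda$ be an algebraic closure of $\mathbb Z[\Gamma]/\mathfrak m$. Then
$$H_q(C_\bullet\otimes_{\mathbb Z[\Gamma]}\Lambda)=H_q\otimes_{\mathbb Z[\Gamma]}\Lambda\ne0.$$
The dual of this space is $H^q(X,V;L)$ for a rank one $\Lambda$-local system $L$. Theorem B(1) gives $q>e-m$, which proves (10).

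We have $\pi_q(X,V)=\pi_q(\mathbb C^n,\widetilde V)$. If $e-m\le0$, there is nothing to prove. If $e-m=1$, then (10) says that $\widetilde V$ is connected, which is the assertion.

Suppose $e-m\ge2$. Then $d\ge m+2$. Let $i:T\hookrightarrow O$ be a closed analytic subset of dimension $\le m$ in an open set $O\subset\widetilde V$. The depth hypothesis places $i^!\mathbb Q_O$ in degrees $\ge e-m\ge2$. Hence $H^0(O,\mathbb Q)=H^0(O\setminus T,\mathbb Q)$. So Proposition 5.2 applies, and $\widetilde V$ is simply connected. The relative Hurewicz theorem and (10) now prove **Theorem B(2)**. ∎

## 6. Sharpness and limits

**6.1. Theorem A needs some hypothesis.** In $G=(\mathbb C^*)^3$, let
$$V=\{x_3=1+(x_1+x_2-1)^2\},\qquad S=\{x_3=1,\ x_1+x_2=1\}.$$
Then $V$ is smooth and $T_1(V,S)=\mathbb C^2\times\{0\}$. But $V$ is not invariant under $\langle S\rangle=(\mathbb C^*)^2\times\{1\}$, so $D_1(V,S)=G$. Thus completeness cannot simply be deleted from case 1, nor nondegeneracy from case 3.

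Quasi-finiteness cannot be deleted from case 3 either. Let $f:V\to G$ be the blow-up of a point on an abelian surface, and let $S$ be a point of the exceptional curve. Then $T_1$ is a line and $D_1=G$.

**6.2. Theorem B is sharp for every codimension $c\ge1$ and every $k\ge0$.** Let $C$ be a very general curve of genus $2c+1$. Its Jacobian $JC$ is simple. By Brill–Noether theory, $W_{c+1}(C)\subset JC$ is isomorphic to the symmetric product $C^{(c+1)}$ (compare [D1]). Let $Y$ be an abelian variety of dimension $k$, and put
$$V=W_{c+1}(C)\times Y\ \subset\ X=JC\times Y.$$
Then $V$ is smooth, $k$-nondegenerate and of codimension $c$, and $2d-n-k+1=2$. Macdonald's formula for symmetric products gives $b_2(V)=b_2(X)+1$. Hence $H_3(X,V;\mathbb Z)\ne0$, and so $\pi_3(X,V)\ne0$.

**6.3. Split normal bundles.** Theorem B does not contain Debarre's refinement for split normal bundles. That refinement gives $H^q(X,V;\mathbb C)=0$ for $q\le d$ when the normal bundle is a sum of ample line bundles. Its integral version, suggested in [D2, Remark 4.6(1)], is false.

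Indeed, let $X'$ be an abelian $n$-fold with a point $\tau$ of order two. Let $V'\subset X'$ be a general complete intersection of very ample divisors, of dimension $2\le d<n/2$. A dimension count gives $V'\cap(V'+\tau)=\emptyset$. So $V'$ embeds in $X=X'/\{0,\tau\}$ with the same normal bundle. By the Lefschetz theorem, its image $V$ has $H_1(X,V;\mathbb Z)=\mathbb Z/2$. Hence $H^2(X,V;\mathbb Z)\ne0$.

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BSS] B. Bhatt, C. Schnell, P. Scholze, *Vanishing theorems for perverse sheaves on abelian varieties, revisited*, Selecta Math. 24 (2018).

[D1] O. Debarre, *Théorèmes de connexité et variétés abéliennes*, Amer. J. Math. 117 (1995).

[D2] O. Debarre, *Fulton–Hansen and Barth–Lefschetz theorems for subvarieties of abelian varieties*, J. reine angew. Math. 467 (1995). Numbering as in arXiv:alg-geom/9412004.

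[DM] O. Debarre, B. Moonen, *Bézout's theorem for abelian varieties*, arXiv:2509.14940.

[FK] J. Franecki, M. Kapranov, *The Gauss map and a noncompact Riemann–Roch formula for constructible sheaves on semiabelian varieties*, Duke Math. J. 104 (2000).

[FL] W. Fulton, R. Lazarsfeld, *Connectivity and its applications in algebraic geometry*, in Lecture Notes in Math. 862, Springer, 1981.

[HP] P. Habegger, J. Pila, *O-minimality and certain atypical intersections*, Ann. Sci. Éc. Norm. Supér. 49 (2016); arXiv:1409.0771.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[KW] T. Krämer, R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties*, J. Algebraic Geom. 24 (2015).

[L] G. Lyubeznik, *Étale cohomological dimension of algebraic varieties*, Ann. of Math. 137 (1993).

[No] M. Nori, *Zariski's conjecture and related problems*, Ann. Sci. Éc. Norm. Supér. 16 (1983).

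[Sch] C. Schnell, *Holonomic D-modules on abelian varieties*, Publ. Math. IHÉS 121 (2015).

[Schü] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.

[So] A. Sommese, *Complex subspaces of homogeneous complex manifolds II. Homotopy results*, Nagoya Math. J. 86 (1982).

[SY] S. Schreieder, R. Yang, *Zeros of one-forms and homologically trivial fibrations*, arXiv:2210.05697.

[W] R. Weissauer, *Degenerate perverse sheaves on abelian varieties*, arXiv:1204.2247.
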